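\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\begin{document}
\begin{center}\large\bf
Regularity of the density prevents blow up\\ for the full compressible Navier-Stokes equations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract. }
We prove that a smooth flow of a viscous, heat-conducting ideal gas in $\R^3$ stays smooth as long as the logarithm of its density stays Lipschitz. Nothing is assumed on the velocity, the temperature, the size of the data or the ratio of the viscosities. At the self-similar rate, uniform continuity of the density is enough to prevent blow up. We also show, without any symmetry, that a backward self-similar solution of any size is trivial if the oscillation of its density is small in terms of that size. The proofs rest on the positivity of the pressure.
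\end{minipage}
\end{center}

\section{Introduction}

\subsection{The model}
The density $\rho$, velocity $u$ and temperature $\theta$ of a viscous, heat-conducting gas in $\R^3$ satisfy
\begin{equation}\label{cNS}\tag{cNS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p=\dv\tau,\\
\partial_t(\rho E)+\dv\big((\rho E+p)u\big)=\dv(\tau u)+\kappa\Delta\theta .
\end{cases}
\end{equation}
The constitutive laws are the following.
\begin{itemize}
\item The gas is ideal: $p=R\rho\theta$ and $E=\frac12|u|^2+C_V\theta$, with constants $R,C_V>0$.
\item The stress is Newtonian: $\tau=\mu(\nabla u+\nabla u^T)+\lambda\dv u\,{\rm Id}$, with constants $\mu>0$ and $2\mu+3\lambda\ge0$.
\item The conductivity $\kappa>0$ is constant.
\end{itemize}
We write
\[
\gamma=1+R/C_V,\qquad \nu=2\mu+\lambda,\qquad D=\dv u,\qquad \Phi=\tau:\nabla u\ge0 .
\]

In the \emph{Cauchy problem}, the data satisfy $\rho_0,\theta_0>0$ and $(\rho_0-1,u_0,\theta_0-1)\in H^s(\R^3)$ for all $s$. The local strong solution keeps these properties up to its maximal time of existence $T$. Its relative energy
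\[
\cE(t)=\int\Big(\tfrac12\rho|u|^2+R(\rho\log\rho-\rho+1)+C_V\rho(\theta-1-\log\theta)\Big)dx
\]
obeys
\begin{equation}\label{relen}
\cE(t)+\int_0^t\!\!\int\Big(\frac{\Phi}{\theta}+\kappa\frac{|\nabla\theta|^2}{\theta^2}\Big)=\cE(0).
\end{equation}

\subsection{Scaling and backward self-similar solutions}
If $(\rho,u,\theta)$ is a solution and $r>0$, then so is
\begin{equation}\label{scaling}
(t,x)\mapsto(\rho,\ ru,\ r^2\theta)(t_0+r^2t,\ x_0+rx).
\end{equation}
The bound \eqref{relen} is supercritical for this scaling. Backward self-similar solutions are those of the form
\begin{equation}\label{ss}
\rho=P(y),\qquad u=\frac{U(y)}{\sqrt{-t}},\qquad \theta=\frac{\Theta(y)}{-t},\qquad y=\frac{x}{\sqrt{-t}},\quad t<0 .
\end{equation}
With bounded profiles, they describe a singularity in which the velocity and the temperature become infinite while the density stays bounded. This raises a general question: to what extent must the density take part in a singularity of \eqref{cNS}?

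\subsection{Known results}

\subsubsection{Singular solutions}
Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} constructed imploding solutions of the barotropic system; see also \cite{BCG}. Gu and Huang \cite{GH} recently did so for \eqref{cNS}. In these examples the density becomes infinite.

Germain, Iwabuchi and L\'eger \cite{GIL} excluded radial solutions of the form \eqref{ss} that are small or have finite energy. They conjectured that there are no radial ones at all, and asked what happens without symmetry.

\subsubsection{Continuation criteria}
These go back to a problem of Nash \cite{Nash}. For barotropic flows, an upper bound on the density prevents blow up when $\lambda<7\mu$ \cite{SWZ1}. For \eqref{cNS} in dimension two, a bound on $\dv u$ suffices \cite{Wang}.

In dimension three, all the criteria for \eqref{cNS} that we know assume a critical or subcritical bound on $u$ or $\theta$. Bounds on the density and the temperature are used in \cite{SWZ2,WZ}, and a bound on the density with Serrin's condition on $u$ is used in \cite{HL}. Feireisl, Wen and Zhu \cite{FWZ} proved that, for the Cauchy problem, $T<\infty$ implies
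\begin{equation}\label{FWZ}
\|\rho\|_{L^\infty(0,T;L^\infty)}+\|\theta-1\|_{L^a(0,T;L^b)}=\infty
\qquad\text{if }\ \frac2a+\frac3b\le2,\quad \frac32<b\le\infty .
\end{equation}
We will use \eqref{FWZ} with $(a,b)=(4,2)$.

\subsubsection{Incompressible flows}
Here the density is constant, so it gives no information on regularity. Blow up is now known to occur under a smooth force; see \cite{LR} and the references therein. Backward self-similar solutions were excluded by Ne\v cas, R\r u\v zi\v cka and \v Sver\'ak \cite{NRS} and by Tsai \cite{Tsai}.

The work closest to ours is that of Seregin and \v Sver\'ak \cite{SS}. They showed, by means of a monotonicity formula, that a lower bound on the pressure implies regularity.

\subsection{Analytical results}
Our main result is a continuation criterion that involves only the density.

\begin{thm}\label{thm1}
If the maximal time of existence $T$ of a solution to the Cauchy problem is finite, then
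\[
\limsup_{t\to T}\|\nabla\log\rho(t)\|_{L^\infty}=\infty .
\]
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item The theorem holds for all data, all $\gamma>1$ and all admissible $\mu,\lambda,\kappa$. The only a priori information on $u$ and $\theta$ is the supercritical bound \eqref{relen}.
\item The same statement for incompressible fluids of variable density would contain the global regularity of the Navier-Stokes equations. In a gas, a singularity of incompressible type cannot form while the density stays smooth.
\item We do not know whether Lipschitz regularity can be lowered to H\"older regularity.
\end{itemize}

For singularities that form at the self-similar rate (Type I), the condition on the density can be made scale invariant.

\begin{thm}\label{thm2}
For all $A,\bar\rho\ge1$ there exists $\varepsilon>0$ with the following property. Let a solution to the Cauchy problem on $[0,T_1)$, $T_1<\infty$, satisfy
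\[
\bar\rho^{-1}\le\rho\le\bar\rho,\qquad |u|^2+\theta\le\frac A{T_1-t},\qquad
\lim_{r\to0}\ \sup_{t<T_1}\ \sup_{|x-y|\le r}|\rho(t,x)-\rho(t,y)|<\varepsilon .
\]
Then it extends smoothly beyond $T_1$. In particular, there is no Type I blow up while $\log\rho$ is bounded and equicontinuous.
\end{thm}

The corresponding Liouville theorem is as follows.

\begin{thm}\label{thm3}
For all $A,\bar\rho\ge1$ there exists $\varepsilon>0$ with the following property. Let $(\rho,u,\theta)$ be a smooth solution on $(-\infty,0)\times\R^3$ with $\theta\ge0$, whose derivatives grow at most polynomially in $x$, locally uniformly in $t$. If
\[
\bar\rho^{-1}\le\rho\le\bar\rho,\qquad |u|^2+\theta\le\frac A{|t|},\qquad \sup\rho-\inf\rho\le\varepsilon,
\]
then $u\equiv0$ and $\theta\equiv0$.
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item For a solution of the form \eqref{ss}, the last two conditions read $|U|^2+\Theta\le A$ and $\sup P-\inf P\le\varepsilon$. The conclusion is $U\equiv\Theta\equiv0$, and then $P$ is constant. No symmetry and no decay are needed. Discretely self-similar solutions are covered as well.
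\item This is only a partial answer to the question of \cite{GIL}. The profile may be arbitrarily large, but $\varepsilon$ depends on $A$. Profiles whose density has a large oscillation are not treated.
\end{itemize}

\subsection{Idea of the proof}
With $M=\rho u\otimes u+p\,{\rm Id}$, the first two equations of \eqref{cNS} give
\begin{equation}\label{wave}
\dv\dv M=\partial_t^2\rho+\nu\Delta D .
\end{equation}
In a gas, $M$ is positive semidefinite. If the right-hand side vanished, the scale invariant energy $r^{-1}\int_{B_r}\operatorname{tr}M$ would be nondecreasing in $r$. This is the formula of \cite{SS}.

For a Lipschitz density, the right-hand side is small only after averaging in time. We must therefore show that the local energy cannot grow much within the averaging window. If the scale invariant energy is at most $A$, we prove that this holds on windows of length $r^2/A$. Averaging \eqref{wave} over such a window produces an error of relative size $rA$. The error is acceptable for $r\lesssim 1/A$, and \eqref{relen} takes care of exactly the remaining scales $r\gtrsim1/A$. This turns a supercritical bound into a critical one.

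Next, the monotonicity is strict wherever there is heat, and viscosity produces heat wherever the fluid is deformed. This makes the critical quantity small at small scales, and an $H^1$ estimate concludes.

\section{Proof of Theorem~\ref{thm1}}

Throughout, $\bar\rho^{-1}\le\rho\le\bar\rho$. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$ depend only on $\bar\rho$ and the physical coefficients. We set $q=|u|^2+\theta$. We fix $\varphi\in C_c^\infty(B_1)$ with $\varphi\ge0$, $\int\varphi=1$, and write $\varphi_r=r^{-3}\varphi(\cdot/r)$. We also fix a cutoff $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

\subsection{Preliminaries}
We have $\Phi=\mu|\nabla u|^2+(\mu+\lambda)D^2+\mu\dv(u\cdot\nabla u-uD)$ and $\mu+\lambda>0$. An integration by parts thus gives, for the weights $\zeta$ used below,
\begin{equation}\label{korn}
\int\zeta^2|\nabla u|^2\lesssim\int\big(\zeta^2\Phi+|\nabla\zeta|^2|u|^2\big).
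\end{equation}

The temperature solves $C_V\rho(\partial_t+u\cdot\nabla)\theta+pD=\kappa\Delta\theta+\Phi$. We remove the term $pD$ by using the entropy variable
\[
\sigma=g\theta,\qquad g=\rho^{1-\gamma},
\]
which satisfies $C_V\rho(\partial_t+u\cdot\nabla)\sigma=g(\kappa\Delta\theta+\Phi)$. For any smooth $h=h(\sigma)$, it follows that
\begin{equation}\label{renorm}
\begin{split}
C_V\big(\partial_t(\rho h)+\dv(\rho hu)\big)={}&gh'\Phi-\kappa g^2h''|\nabla\theta|^2-\kappa(h'+\sigma h'')\nabla g\cdot\nabla\theta\\
&+\kappa\Delta\big(h(\sigma)\big)-\kappa\dv(h'\theta\nabla g).
\end{split}
\end{equation}
The use of concave functions $h$ below follows \cite{BG,Fe}.

Let $\cM_r$ be the maximal operator over balls of radius at most $r$. It is bounded on $L^b(W dx)$, $1<b<\infty$, for any weight such that $W(x)\lesssim W(y)$ when $|x-y|\le r$. The next lemma is a form of Hedberg's argument \cite{He}.

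\begin{lem}\label{hedberg}
Let $\beta>0$, and suppose that $|\varphi_{r'}*f|\le B(r')^{-\beta}$ for all $r'\le r$. Then $|f|^{1+1/\beta}\lesssim B^{1/\beta}\cM_r\nabla f$ on the set $\{|f|\ge2Br^{-\beta}\}$.
\end{lem}

\begin{proof}
Use $|f-\varphi_{r'}*f|\lesssim r'\cM_r\nabla f$ with $r'=(2B/|f(x)|)^{1/\beta}$.
\end{proof}

\subsection{Energy inequalities at unit scale}
Let
\[
k=\frac1\gamma\in(0,1),\qquad m=3+k,\qquad w(x)=(1+|x|^2)^{-m/2}.
\]
The weight $w$ is integrable, and $|\nabla w|+|\nabla^2w|\lesssim w$. The scale invariant energy is
\[
\Psi_r(t,x)=\frac1r\int w\Big(\frac{y-x}r\Big)\big(\rho|u|^2+kp\big)(t,y)\,dy .
\]
We abbreviate $\Psi_r(t)=\Psi_r(t,0)$, and we call $H(t)=\int w\,\theta(t)$ the heat.

Let $A\ge1$, $K\ge2$ and $0\le\Lambda\le1$. We say that a solution is \emph{of class $(A,K,\Lambda)$} on a time interval $I$ if it is bounded with all its derivatives on $I\times\R^3$, if $\theta\ge0$, and if
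\[
|\nabla\rho|\le\Lambda,\qquad \Psi_r(t,x)\le A\qquad(t\in I,\ x\in\R^3,\ 0<r\le K).
\]
This property is preserved when $K$ is decreased. Since $w(x)\lesssim K^{-m}w(x/K)$ for $|x|\ge K$, it implies
\begin{equation}\label{morrey}
\int_{B_r(x)}q\lesssim Ar\quad(r\le2K),\qquad \int wq\lesssim A,\qquad \int_{|x|\ge K}wq\lesssim K^{-2}A .
\end{equation}

In the next three lemmas, the solution is of class $(A,K,\Lambda)$ on $I=[-\omega,0]$, where
\[
0<\omega\le\omega_0,\qquad A\omega\le N^2 .
\]
Here $\omega_0<1$ is a small constant fixed in Lemma~\ref{heat}, and $N\ge1$ is a parameter. Constants that depend on $N$ are written $C_N$. Double integrals are over $I\times\R^3$. We set $L=A/\omega$ and
\begin{gather*}
\cD=\iint w\big(|\nabla u|^2+|u|^2\big),\qquad \cT=L^{1/4}\iint w\,\frac{|\nabla\theta|^2}{(L+\theta)^{5/4}},\\
X=\sup_IH+\cT+\iint w\Phi .
\end{gather*}

The first lemma says that the heat at the end of the window controls the dissipation within it.

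\begin{lem}\label{heat}
If $\omega_0$ is small enough, then
\begin{equation}\label{Xineq}
X\lesssim H(0)+\Lambda^2A+(A\omega)^{1/2}A^{1/6}(X+\omega A)^{5/6}.
\end{equation}
Moreover, $X+\cD\le C_NA$.
\end{lem}

\begin{proof}
\underline{Step 1}. We first estimate the fluxes. By \eqref{korn} and \eqref{morrey},
\begin{equation}\label{DX}
\cD\lesssim X+\omega A .
\end{equation}
Lemma~\ref{hedberg}, with $\beta=1$, $r=1$ and $B=CA^{1/2}$, gives $|u|^4\lesssim A(\cM_1\nabla u)^2+A|u|^2$. Thus $\iint w|u|^4\lesssim A\cD$. Interpolating with $\iint w|u|^2\lesssim\omega A$, we get
\begin{equation}\label{u3}
\iint w|u|^3\lesssim(A\omega)^{1/2}(A\cD)^{1/2}.
\end{equation}

Now let $f=(L+\theta)^{3/8}$. For $r'\le\omega^{1/2}$, Jensen's inequality and \eqref{morrey} give $\varphi_{r'}*f\lesssim A^{3/8}(r')^{-3/4}$. By Lemma~\ref{hedberg}, $\theta^{7/4}\lesssim A(\cM_1\nabla f)^2$ on $\{\theta\ge CL\}$. We also have $\iint w|\nabla f|^2\lesssim L^{-1/4}\cT$. Splitting at the level $CL$, we obtain
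\[
\iint w\theta^{3/2}\lesssim L^{1/2}\omega\sup_IH+AL^{-1/2}\cT\lesssim(A\omega)^{1/2}X .
\]
Together with \eqref{u3}, this bounds $\iint w\theta|u|$ by H\"older's inequality. Further,
\[
\iint w|\nabla\theta|\lesssim\cT^{1/2}\Big(\iint w\big(L+L^{-1/2}\theta^{3/2}\big)\Big)^{1/2}\lesssim X^{1/2}(A+\omega X)^{1/2}.
\]
Hence $\cR:=\iint w(\theta|u|+\theta+\Lambda|\nabla\theta|)$ satisfies
\begin{equation}\label{Rbound}
\cR\lesssim(A\omega)^{1/2}X^{2/3}(A\cD)^{1/6}+\omega X+\Lambda X^{1/2}(A+\omega X)^{1/2}.
\end{equation}

\underline{Step 2}. Suppose that $h(0)=0$, $1\le h'\le2$, $h''\le0$ and $|\sigma h''|\le1$. We integrate \eqref{renorm} against $w$, and move the derivatives in its last line onto $w$. For $t_1\le t_2$ in $I$, this gives
\begin{equation}\label{hmono}
C_V\Big[\int w\rho h(\sigma)\Big]_{t_1}^{t_2}\ge c\int_{t_1}^{t_2}\!\!\int w\big(\Phi+|h''||\nabla\theta|^2\big)-C\cR .
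\end{equation}
Choose $h'=1+(1+\sigma/L)^{-1/4}$, so that $|h''|\gtrsim L^{1/4}(L+\theta)^{-5/4}$. Taking $t_2=0$ and letting $t_1$ vary, we find $X\lesssim H(0)+\cR$.

Now \eqref{Xineq} follows from \eqref{Rbound}, \eqref{DX} and Young's inequality, once $\omega_0$ is small enough to absorb $\omega^{1/2}X$. Finally, $H(0)\lesssim A$, so \eqref{Xineq} gives $X\lesssim A+NA^{1/6}(X+A)^{5/6}$. Hence $X\le C_NA$, and \eqref{DX} bounds $\cD$.
\end{proof}

The second lemma says that $\Psi_1$ cannot increase much within the window. Let
\[
\delta=\Lambda K+\omega A^{1/2}+(A\omega)^{1/2}(\cD/A)^{1/6}.
\]

\begin{lem}\label{slow}
For $t_1\le t_2$ in $I$, we have $\Psi_1(t_2)\le\Psi_1(t_1)+CK^{-2}A+C_NA\delta$.
\end{lem}

\begin{proof}
We have
\[
\rho|u|^2+kp=2\rho E-\Big(\frac2{\gamma-1}-k\Big)p,\qquad \frac2{\gamma-1}-k>0 .
\]
It is therefore enough to bound the increase of $\int w\rho E$ and the decrease of $\int wp$.

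By \eqref{Rbound} and Lemma~\ref{heat}, $\cR\le C_NA\delta$. The energy equation and \eqref{u3} then give
\[
\Big|\Big[\int w\rho E\Big]_{t_1}^{t_2}\Big|\lesssim\iint w\big(|u|^3+|u||\nabla u|+\theta|u|+\theta\big)\le C_NA\delta .
\]
Next, \eqref{hmono} with $h(\sigma)=\sigma$ gives $\big[\int wgp\big]_{t_1}^{t_2}\ge-C_NA\delta$. It remains to replace $g$ by the constant $g_0=g(0,0)$.

The continuity equation and \eqref{morrey} show that $|\frac d{dt}\int\varphi\rho|\lesssim A^{1/2}$. Since $|\nabla\rho|\le\Lambda$, we deduce that $|g-g_0|\lesssim\Lambda K+\omega A^{1/2}$ on $I\times B_K$. Outside $B_K$ we use the last bound in \eqref{morrey}. Thus $\int w|g-g_0|p\lesssim A(\delta+K^{-2})$ at every time, which completes the proof.
\end{proof}

The third lemma is the monotonicity formula. Fix $\psi\in C_c^\infty((-\omega,0))$ with $\psi\ge0$, $\int\psi=1$ and $|\psi^{(j)}|\lesssim\omega^{-1-j}$ for $j\le2$.

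\begin{lem}\label{virial}
We have
\[
\int_I\psi\,(\Psi_1+cH)\,dt\le\int_I\psi\,\Psi_2\,dt+C\big(K^{-2}A+\Lambda K^3\omega^{-2}+\Lambda A^{1/2}\big).
\]
\end{lem}

\begin{proof}
Fix $r\in[1,2]$. Let $a$ be the radial function that vanishes at infinity and satisfies $\nabla a=r^{-1}w(x/r)\,x$. Regard $w$ as a function of $s=|x|/r$, and let $\hat x=x/|x|$. Then
\[
\nabla^2a=\frac1r\big(w\,{\rm Id}+sw'\,\hat x\otimes\hat x\big),\qquad r\partial_r\Big(\frac wr\Big)=-\frac1r(w+sw').
\]
Consequently,
\[
r\partial_r\Psi_r+\int M:\nabla^2a=\frac1r\int\Big(-sw'\rho\big(|u|^2-(u\cdot\hat x)^2\big)+\big((3-k)w+(1-k)sw'\big)p\Big).
\]
We have $0\le-sw'\le mw$ and $3-k-(1-k)m=k+k^2>0$. Since $p\ge0$, it follows that
\begin{equation}\label{mono}
r\partial_r\Psi_r+\int M:\nabla^2a\ge cH .
\end{equation}

To estimate the second term, we set $b=(a-c_K)\chi(x/K)$, with the constant $c_K$ chosen so that $\int b=0$. Since $|\nabla^ja|\lesssim(1+|x|)^{2-m-j}$ for $j\le2$, we have $|c_K|\lesssim K^{2-m}$. Therefore
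\[
\nabla^2b=\nabla^2a\ \text{ on }B_K,\qquad |\nabla^2b|\lesssim w,\qquad \int|x|\big(|b|+|\Delta b|\big)\lesssim K^3 .
\]
By \eqref{morrey}, replacing $a$ by $b$ in \eqref{mono} costs $O(K^{-2}A)$. We test \eqref{wave} with $\psi(t)b(x)$ and use $D=-(\partial_t+u\cdot\nabla)\log\rho$:
\[
\iint\psi\,M:\nabla^2b=\iint\psi''\rho\,b+\nu\iint\psi'\log\rho\,\Delta b-\nu\iint\psi\,(u\cdot\nabla\log\rho)\,\Delta b .
\]
Both $b$ and $\Delta b$ have mean zero. In the first two terms we may thus subtract $\rho(t,0)$ and $\log\rho(t,0)$, so these terms are $O(\Lambda K^3\omega^{-2})$. The third term is $O(\Lambda A^{1/2})$. It remains to integrate \eqref{mono} against $\psi\,dt\,dr/r$ over $I\times[1,2]$.
\end{proof}

Averaging Lemma~\ref{slow} over $t_1$, with $t_2=0$, and using Lemma~\ref{virial}, we arrive at the basic inequality
\begin{equation}\label{step}
\Psi_1(0)+c\int_I\psi H\,dt\le\sup_I\Psi_2+C\big(K^{-2}A+\Lambda K^3\omega^{-2}\big)+C_NA\delta .
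\end{equation}

For fixed $A$, the heat on the left-hand side yields a strict gain.

\begin{prop}\label{gain}
For all $A\ge1$ and $\alpha>0$ there exists $\varepsilon_2\in(0,\frac12)$ such that every solution of class $(A,1/\varepsilon_2,\varepsilon_2)$ on $[-1,0]$ satisfies
\[
\Psi_1(0)\le\max\Big\{\alpha,\ \sup_{[-1,0]}\Psi_2-\varepsilon_2\Big\}.
\]
\end{prop}

\begin{proof}
In this proof, constants may depend on $A$. We take $N=1$ and windows of length $\omega\le\frac12\min\{\omega_0,1/A\}$. By Lemma~\ref{heat}, $\delta\lesssim\Lambda K+\omega^{1/2}$.

\underline{Step 1}. We claim that there exists $\varepsilon_1>0$ with the following property. If the solution is of class $(A,1/\varepsilon_1,\varepsilon_1)$ and $H(t')\le\varepsilon_1$ for some $t'\in[-\varepsilon_1,0]$, then $\Psi_1(0)\le\alpha$.

Let $2\le K_1\le K_2$ and $\varepsilon_1\le\min\{\omega^2,1/K_2\}$. On the window $[t'-\omega,t']$, inequality \eqref{Xineq} reads
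\[
X\lesssim\omega^2+\omega^{1/2}(X+\omega)^{5/6}.
\]
This gives first $X\lesssim\omega$, and then $X\lesssim\omega^{4/3}$. Hence there is $t''\in[t'-\omega,t']$ at which $\int w(\theta+\Phi)\lesssim\omega^{1/3}$. At that time, the Sobolev inequality, \eqref{korn} and \eqref{morrey} give
\[
\|\chi(\cdot/K_2)u\|_{L^6}^2\lesssim K_2^m\omega^{1/3}+K_2^{-1}.
\]
We use this bound in $B_{K_1}$ and \eqref{morrey} outside, and obtain
\[
\Psi_1(t'')\lesssim K_1^{-2}+K_1^2\big(K_2^m\omega^{1/3}+K_2^{-1}\big).
\]
Lemma~\ref{slow} on $[-2\omega,0]$, with $K=K_1$, gives
\[
\Psi_1(0)\le\Psi_1(t'')+C\big(K_1^{-2}+\varepsilon_1K_1+\omega^{1/2}\big).
\]
The claim follows by choosing $K_1$, $K_2$, $\omega$ and $\varepsilon_1$ in this order.

\underline{Step 2}. Let $\varepsilon_2\le\varepsilon_1$, and suppose that $\Psi_1(0)>\alpha$. By Step 1, $H>\varepsilon_1$ on $[-\varepsilon_1,0]$. We apply \eqref{step} with a new $\omega\le\varepsilon_1$ and with $2\le K\le1/\varepsilon_2$:
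\[
\Psi_1(0)+c\varepsilon_1\le\sup_{[-1,0]}\Psi_2+C\big(K^{-2}+\omega^{1/2}+\varepsilon_2K^3\omega^{-2}\big).
\]
It suffices to choose $K$ large, $\omega$ small, and then $\varepsilon_2$ small.
\end{proof}

\subsection{An $H^1$ inequality}
We now show that smallness of the scale invariant energy controls a subcritical norm. No regularity of the density is used here. The functional is that of Huang and Li \cite{HL}, built on the effective flux \cite{Hoff}. We treat two settings at once.
\begin{itemize}
\item[(a)] The Cauchy problem. Here $\tilde\theta=1$, $\ell=\infty$, $W=1$ and $c_0=\cE(0)$.
\item[(b)] A smooth solution with $\theta\ge0$ that grows at most polynomially in $x$, together with its derivatives. Here $\tilde\theta=0$, $0<\ell<\infty$, $W=\exp(-(1+|x/\ell|^2)^{1/2})$ and $c_0=1/\ell$.
\end{itemize}
In both cases $|\nabla W|\le W/\ell$. Let $F=\nu D-p+R\tilde\theta$, $\Omega=\curl u$ and $\tilde E=E-C_V\tilde\theta$. For a large constant $C_*$, set
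\[
Y=c_0+\int W\Big(\frac{F^2}\nu+\mu|\Omega|^2+C_*\rho\tilde E^2\Big).
\]

\begin{lem}\label{H1}
There exists $\eta_0>0$ such that the following holds. Suppose that at some time, for some $\eta\le\eta_0$ and $r\le2\ell$,
\begin{equation}\label{small}
\frac1{r'}\int_{B_{r'}(x)}(q+\tilde\theta)\le\eta\qquad\text{for all }x\in\R^3,\ r'\le r .
\end{equation}
Then, at that time,
\[
Y'\le C_1\big(\eta r^{-2}+\tilde\theta+\ell^{-2}+\ell^{-1}\|u\|_{L^\infty}\big)Y,
\]
where $C_1$ depends only on $\bar\rho$ and the coefficients. Moreover, $\int W(\theta-\tilde\theta)^2\lesssim Y$ at all times.
\end{lem}

\begin{proof}
Let $\|\cdot\|_b$ denote the norm of $L^b(Wdx)$. Let $G=(F,\Omega,\theta-\tilde\theta)$ and $\dot u=\partial_tu+u\cdot\nabla u$.

\underline{Step 1}. In case (a), the $L^2$ norms of $\rho-1$, $u$ and $(\theta-1)_-$ are $O(c_0^{1/2})$ by \eqref{relen}, and $C_V(\theta-1)_+\le|\tilde E|$. In case (b), $\theta^2+|u|^4\lesssim E^2$ and $\int W\lesssim\ell^3$, so that $\ell^{-2}\|u\|_2^2+\ell^{-1}\|u\|_3^3\lesssim Y$. We also have
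\[
\nu D=F+R\rho(\theta-\tilde\theta)+R\tilde\theta(\rho-1).
\]
The div-curl estimate in $L^b$, applied to $W^{1/b}u$ for $b=2,3$, now gives in both cases
\begin{equation}\label{lower}
\|G\|_2^2+\|\nabla u\|_2^2+\tilde\theta\|u\|_2^2\lesssim Y,\qquad \|\nabla u\|_3^3\lesssim\|G\|_3^3+(\tilde\theta+\ell^{-2})Y .
\end{equation}
The momentum equation reads $\rho\dot u=\nabla F-\mu\curl\Omega$. Since gradients and curls are orthogonal and $\dv\Omega=0$,
\begin{equation}\label{helm}
\|\nabla F\|_2^2+\|\nabla\Omega\|_2^2\lesssim\|\dot u\|_2^2+\ell^{-2}Y .
\end{equation}

\underline{Step 2}. Let $\cN=\int W|u|^2(|\nabla u|^2+|G|^2+\tilde\theta)$. We multiply the momentum equation by $W\partial_tu$ and use $\nu\partial_tD=\partial_tF+\partial_tp$:
\begin{align*}
\frac12\frac d{dt}\int W\Big(\frac{F^2}\nu+\mu|\Omega|^2\Big)+\int W\rho|\dot u|^2={}&\int W\rho\dot u\cdot(u\cdot\nabla u)-\frac1\nu\int WF\partial_tp\\
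&+O\Big(\ell^{-1}\int W|G||\partial_tu|\Big).
\end{align*}
The pressure satisfies
\[
\partial_tp=\dv\big((\gamma-1)(\kappa\nabla\theta+\tau u)-\gamma pu\big)-(\gamma-1)\rho u\cdot\dot u .
\]
We insert this identity, integrate by parts, and use \eqref{helm} and Young's inequality. This gives
\[
\frac d{dt}\int W\Big(\frac{F^2}\nu+\mu|\Omega|^2\Big)+c\|\dot u\|_2^2\le C\big(\cN+\|\nabla\theta\|_2^2+\ell^{-2}Y\big).
\]
Multiplying $\rho(\partial_t+u\cdot\nabla)E=\dv(\kappa\nabla\theta+\tau u-pu)$ by $W\tilde E$ gives
\[
\frac d{dt}\int W\rho\tilde E^2+c\|\nabla\theta\|_2^2\le C\cN+C\big(\ell^{-2}+\ell^{-1}\|u\|_{L^\infty}\big)Y .
\]
If $C_*$ is large enough, these two inequalities and \eqref{helm} combine to
\begin{equation}\label{Yineq}
Y'+c\|\nabla G\|_2^2\le C\cN+C\big(\ell^{-2}+\ell^{-1}\|u\|_{L^\infty}\big)Y .
\end{equation}

\underline{Step 3}. By \eqref{small}, for $r'\le r$ we have $|\varphi_{r'}*u|\lesssim\eta^{1/2}/r'$. Moving the derivatives of $u$ onto $\varphi_{r'}$, we also have $|\varphi_{r'}*G|\lesssim\eta^{1/2}/(r')^2$. Lemma~\ref{hedberg} gives
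\[
|u|^2\lesssim\eta^{1/2}\cM_r\nabla u+\eta r^{-2},\qquad |G|^3\lesssim\eta^{1/2}\big((\cM_r\nabla G)^2+r^{-2}|G|^2\big).
\]
Therefore, by H\"older's inequality and \eqref{lower},
\begin{align*}
\cN&\lesssim\eta^{1/2}\big(\|\nabla u\|_3^3+\|G\|_3^3\big)+(\eta r^{-2}+\tilde\theta)Y\\
&\lesssim\eta\|\nabla G\|_2^2+(\eta r^{-2}+\tilde\theta+\ell^{-2})Y .
\end{align*}
If $\eta_0$ is small, the first term is absorbed in \eqref{Yineq}.
\end{proof}

\subsection{Conclusion of the proof}
Suppose that $T<\infty$ and that $\nabla\log\rho$ is bounded on $[0,T)\times\R^3$. If $|\log\rho|$ were very large at some point, it would exceed $1$ on a very large ball, contradicting \eqref{relen}. So $\bar\rho^{-1}\le\rho\le\bar\rho$ for some $\bar\rho$, and $\nabla\rho$ is bounded. From now on, constants may depend on the solution.

\medskip
\noindent\underline{Step 1: the total dissipation is finite.}
Let $\sigma_0=2\bar\rho^{\gamma-1}$, so that $\sigma\ge\sigma_0$ implies $\theta\ge2$. Choose a smooth nondecreasing $h$ with $h=0$ on $[0,\sigma_0]$ and $h'=1+\sigma^{-1/4}$ on $[2\sigma_0,\infty)$. By \eqref{relen},
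\[
0\le\int\rho h(\sigma)\lesssim\int_{\{\theta\ge2\}}\theta\lesssim1 .
\]
On $\{\sigma\le2\sigma_0\}$ the temperature is bounded, so \eqref{relen} controls the integrals of $\Phi$ and $|\nabla\theta|^2$ over this set.

Fix $t<T$, and let $\cT_0=\int_0^t\int_{\{\theta\ge2\}}\theta^{-5/4}|\nabla\theta|^2$. Integrating \eqref{renorm} over $(0,t)\times\R^3$, we get
\[
\int_0^t\!\!\int\Phi+\cT_0\lesssim1+\int_0^t\!\!\int_{\{\theta\ge2\}}|\nabla\theta|\lesssim1+\cT_0^{1/2}\Big(\int_0^t\!\!\int_{\{\theta\ge2\}}\theta^{5/4}\Big)^{1/2}.
\]
Let $f=(\theta^{3/8}-2^{3/8})_+$. By the H\"older and Sobolev inequalities,
\[
\int_{\{\theta\ge2\}}\theta^{5/4}\lesssim\Big(\int_{\{\theta\ge2\}}\theta^{9/4}\Big)^{1/5}\lesssim1+\|\nabla f\|_{L^2}^{6/5}.
\]
Hence $\int_0^t\int\Phi+\cT_0\lesssim1+\cT_0^{4/5}$, uniformly in $t$. It follows that $\nabla u\in L^2((0,T)\times\R^3)$. In particular,
\[
d(A):=\sup\Big\{\int_J\!\int|\nabla u|^2:\ J\subset[0,T)\text{ an interval},\ |J|\le1/A\Big\}\longrightarrow0\qquad(A\to\infty).
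\]

\medskip
\noindent\underline{Step 2: the scale invariant energy is bounded.}
By \eqref{relen}, and by the smoothness of the solution on $[0,T/2]$, there is $C_0$ such that, for $r\le1$,
\begin{equation}\label{C0}
\Psi_r(t,x)\le C_0/r\quad(t<T),\qquad \Psi_r(t,x)\le C_0r^2\quad(t\le T/2).
\end{equation}
Fix $T'\in(T/2,T)$ and let
\[
\cA(r)=\sup_{t\le T',\,x\in\R^3}\Psi_r(t,x),\qquad A=\sup_{r\le1}\cA(r)<\infty .
\]
We show that $A$ cannot exceed a constant independent of $T'$. Suppose that $A$ is large.

If $4C_0/A\le r\le1$, then $\cA(r)\le A/4$ by \eqref{C0}. Any smaller radius is of the form $r_j=2^{-j}r_0$, with $j\ge1$ and $4C_0/A\le r_0<8C_0/A$. For $j\ge1$ and $N\ge2$, set
\[
K_j=2^{j/16}N,\qquad \omega_j=2^{-j/4}\frac{N^2}A,\qquad \Lambda_j=r_j\|\nabla\rho\|_{L^\infty((0,T)\times\R^3)}\lesssim\frac{2^{-j}}A .
\]
If $A$ is large in terms of $N$, then for all $j$,
\[
K_jr_j\le1,\qquad \Lambda_j\le1,\qquad \omega_j\le\omega_0,\qquad \omega_jr_j^2\le\min\{T/2,1/A\}.
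\]
Take $t_0\in[T/2,T']$ and $x_0\in\R^3$, and rescale by \eqref{scaling} with $r=r_j$. The rescaled solution is of class $(A,K_j,\Lambda_j)$ on $[-\omega_j,0]$. Its dissipation satisfies $\cD\lesssim r_j^{-1}d(A)+\omega_jA$, and also $\cD\le C_NA$ by Lemma~\ref{heat}. Thus
\[
\cD/A\le C_N\min\{1,\ 2^jd(A)+A^{-1}\}.
\]
Moreover,
\[
K_j^{-2}=2^{-j/8}N^{-2},\qquad \Lambda_jK_j^3\omega_j^{-2}\lesssim2^{-5j/16}N^{-1}A,\qquad (A\omega_j)^{1/2}=2^{-j/8}N .
\]
We apply \eqref{step} for $t_0\ge T/2$ and \eqref{C0} for $t_0\le T/2$. This gives
\[
\cA(r_j)\le\max\{C_0,\cA(r_{j-1})\}+Ae_j,
\]
where
\[
e_j=2^{-j/8}\Big(\frac CN+C_NA^{-1/2}+C_N\min\{1,\ 2^jd(A)+A^{-1}\}^{1/6}\Big).
\]
Fix $N$ so that the sum over $j$ of the first terms is at most $1/8$. By Step 1 and dominated convergence, the sum of the other terms tends to $0$ as $A\to\infty$. So $\sum_je_j\le1/4$ for large $A$, and then
\[
\cA(r_j)\le\max\{C_0,A/4\}+A/4\le A/2\qquad\text{for all }j .
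\]
We conclude that $\cA(r)\le A/2$ for every $r\le1$, which contradicts the definition of $A$.

\medskip
\noindent\underline{Step 3: the scale invariant energy is small at small scales.}
Let now $\cA(r)=\sup_{t<T,\,x\in\R^3}\Psi_r(t,x)$. By Step 2, there is $A\ge1$ such that $\cA(r)\le A$ for $r\le1$. Let $\alpha>0$, and let $\varepsilon_2$ be given by Proposition~\ref{gain}.

There is $r_*>0$ with the following property. For $r\le r_*$, the solution rescaled around any point with $t_0\ge T/2$ is of class $(A,1/\varepsilon_2,\varepsilon_2)$ on $[-1,0]$, and $C_0r^2\le\alpha$. Hence
\[
\cA(r)\le\max\{\alpha,\ \cA(2r)-\varepsilon_2\}\qquad(r\le r_*).
\]
Iterating $n\ge A/\varepsilon_2$ times, we find $\cA(r)\le\alpha$ for $r\le2^{-n}r_*$. Thus $\cA(r)\to0$ as $r\to0$.

\medskip
\noindent\underline{Step 4: continuation.}
By Step 3, \eqref{small} holds with $\eta=\eta_0$ and a fixed $r>0$, for all $t<T$. By Lemma~\ref{H1}, case (a), $Y$ is bounded on $[0,T)$. So $\theta-1\in L^\infty(0,T;L^2)$. Since $\rho$ is bounded, this contradicts \eqref{FWZ}. \qed

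\section{Proof of Theorem~\ref{thm2}}

We use a compactness argument to reduce to a Liouville theorem, in the manner of \cite{KNSS}. The limit has constant density, so Proposition~\ref{gain} applies to it.

\begin{lem}\label{compact}
For all $A,\bar\rho\ge1$ and $\eta>0$ there exists $\varepsilon>0$ such that the following holds. Let a smooth solution on $[-1/\varepsilon,-1/2]\times\R^3$ satisfy $\theta\ge0$, $\bar\rho^{-1}\le\rho\le\bar\rho$, $q\le A/|t|$, and
\[
|\rho(t,x)-\rho(t,y)|\le\varepsilon\qquad\text{whenever }|x-y|\le1/\varepsilon .
\]
Then $r^{-1}\int_{B_r(x)}q(-1,y)\,dy\le\eta$ for all $x\in\R^3$ and $r\le1$.
\end{lem}

\begin{proof}
Constants may depend on $A$. The quantity to be estimated is at most
\[
\min\Big\{Cr^2,\ r^{-1}\int_{B_1(x)}q(-1,y)\,dy\Big\}.
\]
It therefore suffices to show that $\int_{B_1}q_n(-1,y)\,dy\to0$ along a subsequence, for any sequence of such solutions with $\varepsilon_n\to0$.

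\underline{Step 1}. By the continuity equation, $\partial_t(\varphi_{1/\varepsilon_n}*\rho_n)=O(\varepsilon_n)$. Along a subsequence, $\rho_n$ thus converges locally uniformly to a constant $\rho_\infty\in[\bar\rho^{-1},\bar\rho]$. The kinetic energy satisfies
\begin{equation}\label{kin}
\partial_t\big(\tfrac12\rho|u|^2\big)+\dv\big(\tfrac12\rho|u|^2u+pu-\tau u\big)=pD-\Phi .
\end{equation}
Together with \eqref{korn}, this shows that $\nabla u_n$ is bounded in $L^2_{\rm loc}$. Hence $\partial_t(\rho_nu_n)$ is bounded in $L^2_tH^{-1}_{\rm loc}$.

By the Aubin-Lions lemma, $\rho_nu_n$ is precompact in $L^2_tH^{-1}_{\rm loc}$. So is $u_n$, since $\rho_n\to\rho_\infty$ locally uniformly. By interpolation, we may assume that $u_n\to u$ in $L^2_{\rm loc}$. We may also assume that $\nabla u_n\rightharpoonup\nabla u$ in $L^2_{\rm loc}$ and that $\theta_n\rightharpoonup\theta$ weakly-$*$ in $L^\infty$.

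Each product in \eqref{cNS} contains at most one weakly convergent factor. Thus $(\rho_\infty,u,\theta)$ solves \eqref{cNS} in the sense of distributions for $t<-1/2$. It satisfies $\dv u=0$, $\theta\ge0$ and $q\le A/|t|$.

\underline{Step 2}. The limit is smooth. Indeed,
\[
\rho_\infty\partial_tu-\mu\Delta u=-\dv M
\]
with $M$ bounded, so $\nabla u\in L^b_{\rm loc}$ for all $b<\infty$. From $\Delta p=-\rho_\infty\dv(u\cdot\nabla u)$ we get $\nabla p\in L^b_{\rm loc}$. Hence $\partial_tu,\nabla^2u\in L^b_{\rm loc}$, and \eqref{kin} holds for the limit. Subtracting it from the energy equation gives
\[
C_V\rho_\infty(\partial_t+u\cdot\nabla)\theta-\kappa\Delta\theta=\Phi .
\]
Interior $L^b$ and Schauder estimates for the two heat equations can now be iterated. They show that all derivatives of $u$ and $\theta$ are bounded on $(-\infty,-3/4]\times\R^3$.

\underline{Step 3}. We claim that $\Psi_r(t,x)\le C$ for all $r>0$, $t\le-3/4$ and $x\in\R^3$. If $r^2\le|t|$, this follows from $q\le A/|t|$. Otherwise, we use \eqref{scaling} with $t_0=0$, which preserves this bound, to reduce to $r=1$, $x=0$ and $-1<t<0$.

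Since $\dv u=0$, we have $\tau u=\mu\dv(u\otimes u)+\frac\mu2\nabla|u|^2$. The energy equation therefore gives
\[
\frac d{dt}\int w\rho_\infty E\lesssim\big(1+\|u\|_{L^\infty}\big)\int w\rho_\infty E .
\]
The function $\|u\|_{L^\infty}\lesssim|t|^{-1/2}$ is integrable on $(-1,0)$. The claim follows from Gronwall's lemma, started at time $-1$.

\underline{Step 4}. Let $\cA(r)=\sup_{t\le-3/4,\,x\in\R^3}\Psi_r(t,x)$. By Steps 2 and 3, and since the density is constant, Proposition~\ref{gain} applies at every scale. For each $\alpha>0$, it gives $\cA(r)\le\max\{\alpha,\cA(2r)-\varepsilon_2\}$ for all $r>0$. As $\cA$ is bounded, this forces $\cA\le\alpha$. Hence $u=0$ and $\theta=0$ for $t\le-3/4$.

Finally, the functions $t\mapsto\int\chi\rho_nE_n$ are bounded in $H^1(-1,-3/4)$ by the energy equation, and they tend weakly to $0$. So they tend to $0$ uniformly, and in particular at $t=-1$.
\end{proof}

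We now prove the theorem. Fix $\eta=\min\{\eta_0,1/(4C_1)\}$, and let $\varepsilon$ be given by Lemma~\ref{compact} with $\eta/2$ in place of $\eta$.

For $t$ close to $T_1$, rescale by \eqref{scaling} with $t_0=T_1$ and $r=\sqrt{T_1-t}$. The rescaled solution satisfies the assumptions of Lemma~\ref{compact}. The contribution of $\tilde\theta$ to \eqref{small} is $O(r^2)$. So \eqref{small} holds at time $t$ with this $r$, and Lemma~\ref{H1}, case (a), gives
\[
Y'\le\Big(\frac1{4(T_1-t)}+C_1\Big)Y .
\]
Thus $Y\lesssim(T_1-t)^{-1/4}$, and $\theta-1\in L^4(0,T_1;L^2)$. By \eqref{FWZ}, $T_1$ is not the maximal time of existence. \qed

\section{Proof of Theorem~\ref{thm3}}

Take $\eta$ and $\varepsilon$ as in the previous section. By Lemma~\ref{compact} and scaling, \eqref{small} holds at every time $t<0$, with $\tilde\theta=0$ and $r=\sqrt{|t|}$. Fix $t<0$ and $\ell>\sqrt{|t|}$, and let $Y$ be as in case (b). Constants may depend on $A$, but not on $\ell$.

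There exists $s\in[-2\ell^2,-\ell^2]$ such that $Y(s)\lesssim1/\ell$. To see this, we may assume by scaling that $\ell=1$. Then $u$ and $\theta$ are bounded on $[-2,-1]\times\R^3$, and \eqref{kin} and \eqref{korn} give $\int_{-2}^{-1}\int W|\nabla u|^2\lesssim1$. Hence $\int_{-2}^{-1}Y\,dt\lesssim1$, as required.

We apply Lemma~\ref{H1} on $[s,t]$. The integral of $\ell^{-2}+\ell^{-1}\|u\|_{L^\infty}$ over this interval is bounded independently of $\ell$. Therefore
\[
\int W\rho E^2(t)\lesssim Y(t)\lesssim\Big(\frac{|s|}{|t|}\Big)^{1/4}Y(s)\lesssim|t|^{-1/4}\ell^{-1/2}.
\]
As $\ell\to\infty$, the weight $W$ tends pointwise to $e^{-1}$. By Fatou's lemma, $E(t)\equiv0$, that is, $u(t)\equiv0$ and $\theta(t)\equiv0$. \qed

\end{document}
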